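# Quantum invariants of periodic three-manifolds and the Burnside ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ of order prime to $2r$ act, freely or not, on a closed oriented 3–manifold $M$. We show that the Witten–Reshetikhin–Turaev $SU(2)$ invariants $w_r(M/H)$ of the quotient orbifolds, corrected by Galois automorphisms and signature defects, are the fixed point numbers of one element of the Burnside ring of $G$. This refines Gilmer's congruence modulo $p$ for free actions of $p$–groups to a system of congruences modulo $|G|$. It also extends his congruence to branched covers for every $r$ prime to $p$. For $p$–groups and prime $r\ge5$ there are no further linear congruences modulo powers of $p$. We also give a version for other modular categories.

## 1 Introduction

Let $r\ge 3$, let $p$ be an odd prime not dividing $r$, and let $G$ be a finite group of order prime to $2r$. Manifolds are smooth, compact and oriented, but need not be connected. Actions are smooth and preserve orientation. Put
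$$\xi_a=e^{2\pi i/a},\qquad R=\mathbb Z[\tfrac1{2r},\xi_{8r}],\qquad \kappa=\xi_8\xi_{4r}^{-1}.$$
The power $\kappa^x$ is defined for every rational $x$ with denominator prime to $2r$. For $n$ prime to $2r$, let $\phi_n$ be the automorphism of $R$ with $\phi_n(\xi_{8r})=\xi_{8r}^n$.

Let $M$ be a closed 3–manifold containing an admissibly colored fat graph $J$, possibly empty. We write $w_r(M,J)\in R$ for the $SU(2)$ invariant, normalized as in [G]. Thus the Kauffman variable is $-\xi_{4r}$, and $w_r(S^3)=\eta=\sqrt{2/r}\,\sin(\pi/r)$, a unit of $R$. Gilmer [G; Theorem 1] proved that if a $p$–group $G$ acts freely on $(M,J)$, then
$$w_r(M,J)\equiv\kappa^{3\operatorname{def}(M\to M/G)}\,w_r(M/G,J/G)^{|G|}\pmod p,\tag{1.1}$$
where def is the signature defect.

For non-free actions he found a congruence of this shape when $2r$ divides $p\pm1$, or $|G|\pm1$ in the semifree cyclic case. He identified its phase for cyclic covers of homology spheres branched along a knot. Chbili [C], Chen and Le [CL], and Qazaqzeh [Q] treated other quantum invariants, for $\mathbb Z_p$ actions with a circle of fixed points. The most general of these results, in [Q], holds modulo the ideal generated by $p$ and all $d^p-d$, where $d$ runs over the quantum dimensions.

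We sharpen (1.1) and allow arbitrary actions. For this we must record the orbifold structure of a quotient.

A *weighted* 3–manifold is a closed 3–manifold $M$ with a framed link $L$, possibly empty, whose components carry positive integer weights prime to $2r$. For a weight $n$, define a color $c(n)\in\{0,\dots,r-2\}$ and a sign $\epsilon(n)$ by
$$n\,(c(n)+1)\equiv\pm1\pmod{2r},\qquad \epsilon(n)=\pm\left(\frac{-2r}{n}\right).$$
The two signs $\pm$ agree, and the last factor is a Jacobi symbol. For $J$ disjoint from $L$, we define $w_r(M,J)$ by coloring each component of weight $n$ with $c(n)$, and multiplying by $\epsilon(n)$ for each such component. Components of weight one have no effect.

An action on a weighted manifold must preserve $L$ and its weights, and be free off $L$. As $|G|$ is odd, every effective action on a closed connected 3–manifold is of this kind: take for $L$ the singular set, with weight one. For $H\le G$, the quotient $M/H$ is weighted as follows. The image of a component of $L$ gets the weight of that component times the order of its pointwise stabilizer in $H$. We frame $L/H$ arbitrarily. The graph $J$ will always be the inverse image of a colored fat graph in $(M-L)/G$.

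A weighted 4–manifold $W$ contains a properly embedded orientable surface $F$, whose components $F_j$ have weights $n_j$ and whose boundary is framed. An action must preserve $F$ and its weights and be free off $F$. Moreover an element fixing a point of $F_j$ must fix $F_j$ pointwise. Put
$$\operatorname{sig}W=\operatorname{Sign}W-\tfrac13\sum_j(1-n_j^{-2})\,F_j\cdot F_j,$$
where $F_j\cdot F_j$ is the normal Euler number relative to the framing. If $k$ copies of $M$ bound $W$ equivariantly, set
$$\operatorname{def}(M\to M/H)=\tfrac1k\big(|H|\operatorname{sig}(W/H)-\operatorname{sig}W\big).$$
This is well defined by Lemma 5 below. When $L$ is empty it is the defect in (1.1).

For a ring $\Lambda$, let $A_\Lambda(G)$ be the $\Lambda$–span of the functions $H\mapsto|X^H|$ on the subgroups of $G$, where $X$ runs over finite $G$–sets. For the torsion-free rings we use, this is the Burnside ring with coefficients in $\Lambda$.

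**Theorem 1** *Let $G$ act on a weighted 3–manifold $M$ with graph $J$. Then the function*
$$y_{M,J}(H)=\kappa^{3\operatorname{def}(M\to M/H)}\;\phi_{|H|}\big(w_r(M/H,J/H)\big)$$
*lies in $A_R(G)$. In particular*
$$\sum_{g\in G}y_{M,J}(\langle g\rangle)\equiv0\pmod{|G|}.$$

So $y=y_{M,J}$ satisfies every linear congruence satisfied by the fixed point numbers of finite $G$–sets. Note that $y(1)=w_r(M,J)$. For example, if $G=\mathbb Z_p\times\mathbb Z_p$ and $C_0,\dots,C_p$ are its subgroups of order $p$, then
$$y(1)-\sum_i y(C_i)+p\,y(G)\equiv0\pmod{p^2}.$$
The congruence $|X|\equiv|X^G|\pmod p$ for $p$–groups gives the following.

**Corollary 1** *Congruence (1.1) holds for every action of a $p$–group and every $r$ prime to $p$, if $M/G$ is regarded as a weighted manifold.*

Under the hypotheses of [G; Theorem 2] the colors $c(n)$ which occur are zero. Corollary 1 then identifies the root of unity left undetermined there.

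**Corollary 2** *If $G=\mathbb Z_{p^s}$ with $s\ge1$, then*
$$w_r(M,J)\equiv\kappa^{3\operatorname{def}(M\to M/\mathbb Z_p)}\,\phi_p\big(w_r(M/\mathbb Z_p,J/\mathbb Z_p)\big)\pmod{p^s}.$$
*If $M$ is connected and unweighted, $J$ is empty, and $\mathbb Z_p$ lies in an effective circle action, then the two sides are equal.*

For instance, the example worked out in [G] modulo 3 comes from the equality $w_5(S^3)=\kappa^2\phi_3(w_5(L(3,1)))$. The next corollary removes the restriction on $r$ from [G; Theorem 3].

**Corollary 3** *Let $n=p^s$, and let $M$ be the $n$–fold cyclic cover of a homology sphere $N$ branched along a knot $\gamma$. Let $\sigma_n(\gamma)$ be the total $n$–signature, and let $\gamma_{c(n)}$ be $\gamma$ with zero framing and color $c(n)$. Then*
$$w_r(M,J)\equiv\epsilon(n)\,\kappa^{-3\sigma_n(\gamma)}\,w_r\big(N,(J/\mathbb Z_n)\cup\gamma_{c(n)}\big)^n\pmod p.$$

We cannot let $p$ divide $r$. If $r=p\ge5$, then $w_p(L(p,1))=\kappa^3(1+i)/2$ is integral at $p$, while $w_p(S^3)$ is not. Nor can the conclusion of Theorem 1 be improved, even for free actions without graphs.

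**Theorem 2** *Let $r\ge5$ be prime and let $G$ be a $p$–group. Consider the functions $y_M$, where $M$ is connected, the action is free, and $L$ and $J$ are empty. They span an $R$–submodule of finite index prime to $p$ in $A_R(G)$.*

Thus every linear congruence modulo a power of $p$ which holds for all these actions follows from Theorem 1. The proof of Theorem 2 uses a recent theorem of Detcherry, Godfard and Santharoubane [DGS], which is needed nowhere else.

**Theorem 3** *Let $p$ be any odd prime. Let $\mathcal C$ be a modular category, in the sense of [T], whose ground ring $\mathcal O$ is the ring of integers of a finite unramified extension of $\mathbb Q_p$. Suppose $G$ is a $p$–group and all weights are powers of $p$. Then Theorem 1 and its corollaries hold over $\mathcal O$ for the invariant of $\mathcal C$, with the conventions of 7.3.*

We do not treat composite $r$ in Theorem 2, or $p=2$ in Theorem 3.

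Section 2 contains the algebra, and section 3 the basic facts about $w_r$ and the defect. In section 4 we treat actions which bound. There we count orbits of colorings, as Gilmer did for Turaev–Viro invariants following Murasugi. Section 5 treats cyclic $p$–groups. In section 6 we show that the obstruction in the remaining case is unchanged by induction to a larger group, where the action bounds. This proves Theorem 1. The other results are proved in section 7.

## 2 The Burnside ring

Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\mathbb Q_p$. Let $\phi_p$ be its Frobenius automorphism, and put $\phi_{p^s}=\phi_p^s$. Each root of unity $\zeta\in\mathcal O$ has order prime to $p$, and $\phi_p(\zeta)=\zeta^p$. The completions of $R$ at the primes over $p$ are such rings, and for them the two meanings of $\phi_p$ agree.

The first lemma is due to Dress; see [D1]. Here $\Lambda$ is $R$ or $\mathcal O$.

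**Lemma 1** *Let $x$ be a $\Lambda$–valued function on the subgroups of $G$ which is invariant under conjugation. Then $x\in A_\Lambda(G)$ if and only if*
$$\sum_{gH\in K/H}x(\langle g,H\rangle)\equiv0\pmod{|K/H|}\tag{2.1}$$
*whenever $H\trianglelefteq K\le G$ and $K/H$ has prime power order. If (2.1) is assumed only for $H\neq1$, then $x$ agrees on all nontrivial subgroups with an element of $A_\Lambda(G)$.*

**Proof** For a $G$–set $X$, the sum is $|K/H|$ times the number of $K$–orbits in $X^H$.

Conversely, let $H$ have maximal order subject to $x(H)\ne0$. Applying (2.1) to the Sylow subgroups of $N_G(H)/H$ shows that $|N_G(H)/H|$ divides $x(H)$. The function of the $G$–set $G/H$ has value $|N_G(H)/H|$ on the conjugates of $H$, and vanishes on all other subgroups of order at least $|H|$. Subtract a multiple of it from $x$ and continue. For the last assertion, stop before reaching $H=1$. ∎

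For the rest of this section $G$ is a $p$–group. Part (c) below is a form of the relation between Burnside rings and Witt vectors [DS].

**Lemma 2**

(a) *An element of $A_{\mathcal O}(G)$ whose values are units is a unit.*

(b) *Let $Y$ be a finite $G$–set. For $f\in Y$ let $z_f\in A_{\mathcal O}(G_f)$, where $G_f$ is the stabilizer, and suppose $z_{gf}(gHg^{-1})=z_f(H)$. Then $H\mapsto\sum_{f\in Y^H}z_f(H)$ lies in $A_{\mathcal O}(G)$.*

(c) *Let $X$ be a finite $G$–set and $a:X\to\mathcal O$ an invariant function. Then $H\mapsto\prod_{\omega\in X/H}\phi_{|\omega|}(a(\omega))$ lies in $A_{\mathcal O}(G)$.*

**Proof** (a) Such an element $x$ satisfies $\prod_H(x-x(H))=0$, a polynomial equation whose constant term is a unit.

(b) By linearity we may assume that $Y$ is the orbit of $f$ and that $z_f$ comes from a $G_f$–set $Z$. The function then comes from $G\times_{G_f}Z$.

(c) As $A_{\mathcal O}(G)$ is a ring, we may assume $a$ is constant. As it is $p$–adically closed, we may assume $a=\sum_{i\in E}\zeta_i$ is a finite sum of roots of unity. The product then expands to $\sum_f\prod_{u\in X}\zeta_{f(u)}$, summed over the $H$–invariant maps $f:X\to E$. Apply (b) with $Y=E^X$ and constant functions $z_f$. ∎

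Let $\log:\mathcal O^\times\to p\mathcal O$ be the $p$–adic logarithm. It vanishes on roots of unity, and maps $1+p^j\mathcal O$ bijectively onto $p^j\mathcal O$ for each $j\ge1$. For a function $x$ with unit values, put
$$\ell x(g)=\log x(\langle g\rangle)-\tfrac1p\,\phi_p\log x(\langle g^p\rangle),\qquad I(x)=\frac1{|G|}\sum_{g\in G}\ell x(g).$$
The operator $\ell$ is tom Dieck's logarithm [D2], an analogue of the integral logarithm of Oliver and Taylor [O].

**Lemma 3** *If $x$ is a unit of $A_{\mathcal O}(G)$, then $I(x)\in\mathcal O$.*

**Proof** Let $C$ be the $\mathcal O$–span of the integer-valued virtual characters of $G$. It is a $p$–adically complete ring of functions on $G$, and each of its elements has average in $\mathcal O$.

Put $\Psi\chi(g)=\phi_p(\chi(g^p))$. For a virtual character $\chi$, it is standard that $\chi(g)^p-\chi(g^p)$ is $p$ times a virtual character. Hence $\Psi$ is a ring endomorphism of $C$, and $\Psi\chi\equiv\chi^p\pmod{pC}$ for all $\chi\in C$.

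The function $\chi(g)=x(\langle g\rangle)$ is a unit of $C$. So $\Psi\chi/\chi^p=1+p\beta$ with $\beta\in C$, and
$$\ell x=-\tfrac1p\log(1+p\beta)=\sum_{j\ge1}(-1)^j\frac{p^{j-1}}{j}\beta^j\in C.\qquad∎$$

For noncyclic groups the number $I(x)$ detects the last of the congruences.

**Lemma 4** *Let $G$ be noncyclic. Let $x$ be a conjugation invariant function whose values are units of $\mathcal O$, all congruent modulo $p$. If (2.1) holds for $H\ne1$ and $I(x)\in\mathcal O$, then $x\in A_{\mathcal O}(G)$.*

**Proof** Let $\nu$ be the number of solutions of $g^p=1$ in $G$. By a theorem of Kulakoff, $p^2$ divides $\nu$. We recall why. As $p$ is odd, $G$ has a normal subgroup $E\cong\mathbb Z_p\times\mathbb Z_p$ [Go; 5.4.10]. Conjugation by $g$ is a unipotent automorphism $\theta$ of $E$, so $1+\theta+\dots+\theta^{p-1}=(\theta-1)^{p-1}=0$. Thus $(eg)^p=g^p$ for $e\in E$, and the solutions form a union of cosets of $E$.

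By Lemma 1, some $x'\in A_{\mathcal O}(G)$ agrees with $x$ on all nontrivial subgroups. Since $x'(1)\equiv x'(G)\equiv x(1)\pmod p$, this $x'$ is a unit. Put $\lambda=\log(x(1)/x'(1))$. By Lemma 3,
$$\lambda-\frac\nu p\,\phi_p(\lambda)=|G|\,\big(I(x)-I(x')\big)\in|G|\,\mathcal O.$$
As $p$ divides $\nu/p$, the left side has the same valuation as $\lambda$. Hence $x(1)\equiv x'(1)\pmod{|G|}$. So $x-x'$ is a multiple of the function of the free orbit. ∎

## 3 Quantum invariants, weights, and signature defects

We use the standard properties of $w_r$ from [BHMV, L]. The zero-framed Hopf link in $S^3$ with colors $i,j\in\{0,\dots,r-2\}$ has invariant
$$S_{ij}=(-1)^{i+j}\,\frac{\xi_{2r}^{(i+1)(j+1)}-\xi_{2r}^{-(i+1)(j+1)}}{\sqrt{-2r}}.$$
In particular $S_{00}=\eta$. Raising by one the framing of a component colored $j$ multiplies $w_r$ by $\mu_j=\xi_{4r}^{j^2+2j}$. Put $t_j=\mu_j/\kappa=\xi_8^{-1}\xi_{4r}^{(j+1)^2}$.

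Suppose surgery on a framed knot $\gamma\subset N$ gives $N'$. Let $T$ be the trace, with $\partial T=N'\sqcup-N$, and let $\gamma'\subset N'$ be the framed dual knot. Writing colors as subscripts, we have
$$w_r(N,J\cup\gamma_i)=\kappa^{3\operatorname{Sign}T}\sum_jS_{ij}\,w_r(N',J\cup\gamma'_j).\tag{3.1}$$
For $i=0$ this is the usual formula for surgery on $\gamma'$. The general case follows because $\gamma$ is isotopic to a zero-framed meridian of $\gamma'$, which contributes the factor $S_{ij}/S_{0j}$.

For $n>0$ prime to $2r$, define a permutation $\pi$ of the colors by $\pi j+1\equiv\pm n(j+1)\pmod{2r}$. Put $\epsilon_j=\pm\left(\frac{-2r}n\right)$, with the same sign. We have $\phi_n(\sqrt{-2r})=\left(\frac{-2r}n\right)\sqrt{-2r}$, $\pi j\equiv j\pmod 2$ and $n^2\equiv1\pmod8$. Therefore
$$\phi_n(S_{ij})=\epsilon_j\,S_{i,\pi j},\qquad t_{\pi j}=t_j^{\,n^2}.\tag{3.2}$$
This is the Galois symmetry of conformal field theory [CG, DLN]. Since $\pi(c(n))=0$ and $\epsilon_{c(n)}=\epsilon(n)$, it gives
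$$\epsilon(n)\,S_{c(n),j}=\phi_n^{-1}(S_{0j}),\qquad \mu_{c(n)}=\kappa^{1-n^{-2}}.\tag{3.3}$$

We will use the following construction three times. Let $G$ act on $M$. Take oriented components of $L/G$ of equal weight whose meridians all have monodromy $a\in G$, for suitable paths to a base point. Choose longitudes for them. Their monodromies $b_1,\dots,b_k$ lie in the centralizer of $a$.

Suppose $b_1\cdots b_k$ is a product of $h\geq 0$ commutators in this centralizer. Let $\Sigma$ have genus $h$ and $k$ boundary circles. Attach $\Sigma\times D^2$ to $(M/G)\times[0,1]$ along tubular neighborhoods of the chosen components, using the chosen longitudes. The cover extends over $\Sigma\times(D^2-0)$, and hence as a branched cover over $\Sigma\times D^2$. We get an equivariant weighted bordism, at whose other end these components have disappeared. We say that they have been *capped off*.

**Lemma 5** *The union of $|G|^2$ copies of $M$ bounds equivariantly. The defect does not depend on $k$ or $W$. The denominator of $3\operatorname{def}$ involves only primes dividing $|G|$ or a weight of $L$.*

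**Proof** As $b^{|G|}=1$ for all $b\in G$, we can cap off $|G|$ copies of each component of $L/G$ with a planar surface. This leaves a free action with empty link. Its class lies in $\Omega_3(BG)=H_3(G)$, which is killed by $|G|$. This proves the first assertion, and the third will follow from the second.

By additivity of signatures and Euler numbers, it remains to show that $\operatorname{sig}W=|H|\operatorname{sig}(W/H)$ for closed $W$. Let $m_j$ be the order of the pointwise stabilizer of $F_j$ in $H$. The $G$–signature theorem gives [H]
$$|H|\operatorname{Sign}(W/H)-\operatorname{Sign}W=\tfrac13\sum_j(m_j^2-1)\,F_j\cdot F_j.$$
For a component $F'$ of $F/H$ we have $|H|\,F'\cdot F'=\sum m_j^2\,F_j\cdot F_j$, summed over the $F_j$ above $F'$. So the coefficient of $\frac13F_j\cdot F_j$ in $|H|\operatorname{sig}(W/H)-\operatorname{sig}W$ is
$$(m_j^2-1)-(m_j^2-n_j^{-2})+(1-n_j^{-2})=0.\qquad∎$$

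Raising by one the framing of a weight $n$ component of $L/H$ lowers $3\operatorname{def}$ by $|H|(1-n^{-2})$. By (3.3), $y(H)$ is therefore independent of the framing of $L/H$. Changing the framing of $L$ multiplies all the $y(H)$ by one root of unity.

The function $y$ is invariant under conjugation and multiplicative under disjoint union. For $H\trianglelefteq K\le G$ the definition gives
$$\operatorname{def}(M\to M/K)=\operatorname{def}(M\to M/H)+|H|\operatorname{def}(M/H\to M/K).$$
Hence
$$y_{M,J}(K)=\kappa^{3\operatorname{def}(M\to M/H)}\,\phi_{|H|}\big(y_{M/H,J/H}(K/H)\big).\tag{3.4}$$

## 4 Actions which bound

From here through Proposition 3, $G$ is a $p$–group and $\mathcal O$ is the completion of $R$ at a prime over $p$.

A weighted bordism from $N$ to the empty manifold can be built on $N\times[0,1]$ in two stages. First attach a tubular neighborhood of the surface, divided into handles $D^k\times D^{2-k}\times D^2$ with $k\le2$. These handles get the weight of the surface they contain. Then attach ordinary handles, which get weight one.

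**Lemma 6** *Let $T$ be a bordism from $N$ to $N'$ given by one such handle, of weight $n$. Let $J\subset N$ be in general position. Then*
$$w_r(N,J)=\kappa^{3\operatorname{sig}T}\sum_{\alpha\in E}\phi_n^{-1}(a_\alpha)\,w_r(N',J_\alpha),$$
*where $E$ is finite, $a_\alpha\in R$, and $J_\alpha$ is obtained by modifying $J$ at the handle. The set $E$, the $a_\alpha$ and the modifications depend only on the index and on the part of $J$ in the attaching region.*

**Proof** By (3.3), changing the framing of the link in $N$ multiplies both sides by the same factor. Changing it in $N'$ affects neither side. So we may use framings for which all the Euler numbers in $T$ vanish. Then $\operatorname{sig}T=\operatorname{Sign}T$, which is zero unless the index is two. If the index is at most two, $J$ misses the attaching region. Write $c=c(n)$.

*Index 0.* We add a sphere containing a zero-framed unknot of weight $n$. Its invariant is $\epsilon(n)S_{0c}=\phi_n^{-1}(\eta)$. There is one term, with $a=\eta^{-1}$.

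*Index 1.* The belt sphere meets the link of $N'$ in two points colored $c$, or not at all. Its TQFT module has rank one. So cutting along it and capping with balls multiplies the invariant of the colored link by $S_{0c}$. If the handle contains a band, the number of link components changes by one, since the surface is orientable. Thus $w_r(N,J)=\epsilon(n)S_{0c}\,w_r(N',J)$. There is one term, with $a=\eta$.

*Index 2.* Use (3.1) with $i=c$, and (3.3). Here $E$ is the set of colors, $a_j=S_{0j}$, and $J_j=J\cup\gamma'_j$.

*Index 3.* Now $n=1$. Fuse the strands of $J$ which cross the attaching sphere into a single strand. The fusion coefficients lie in $R$, and only terms in which this strand has color zero survive. Erase the strand and apply the index 1 formula backwards.

*Index 4.* We remove a 3–sphere. There is one term, and $a$ is the invariant of that sphere with the graph it contains. ∎

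**Proposition 1** *If $M$ bounds equivariantly, then $y_{M,J}\in A_{\mathcal O}(G)$ for every $J$.*

**Proof** Take an equivariant bordism from $M$ to the empty manifold. Decompose its quotient as above, and lift the handles. We use induction on the number of lifted handles, for all $p$–groups and all graphs at once. If there are no handles, then $M$ is empty and $y=1$.

Let $X$ be the $G$–set of lifts of the first handle, and let $n$ be their weight. They form a bordism $T$ from $M$ to some $M'$. Put $J/G$ in general position, and let $E$ and $a_\alpha$ be the data of Lemma 6 for $T/G$. For a map $f:X\to E$, let $J_f\subset M'$ result from making the modification $f(u)$ at each handle $u$. This graph is lifted from $M'/G_f$.

The bordism $T/H$ has one handle for each $H$–orbit $\omega\subset X$. This handle has weight $n|H|/|\omega|$, and the same data $E$ and $a_\alpha$. Applying Lemma 6 to each of these handles gives
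$$w_r(M/H,J/H)=\kappa^{3\operatorname{sig}(T/H)}\sum_{f\in(E^X)^H}\Big(\prod_{\omega\in X/H}\phi_{n|H|/|\omega|}^{-1}(a_{f(\omega)})\Big)\,w_r(M'/H,J_f/H).$$
By additivity,
$$\operatorname{def}(M\to M/H)+|H|\operatorname{sig}(T/H)=\operatorname{def}(M'\to M'/H)+\operatorname{sig}T.$$
Therefore
$$y_{M,J}(H)=\kappa^{3\operatorname{sig}T}\sum_{f\in(E^X)^H}\Big(\prod_{\omega\in X/H}\phi_{|\omega|}\big(\phi_n^{-1}a_{f(\omega)}\big)\Big)\,y_{M',J_f}(H).$$
Regard the term indexed by $f$ as a function of $H\le G_f$. Its first factor lies in $A_{\mathcal O}(G_f)$ by Lemma 2(c), and its second does by induction. These terms are compatible with conjugation, so Lemma 2(b) completes the proof. ∎

## 5 Lens spaces and cyclic $p$–groups

Let $G$ be cyclic of order $q$ with generator $g$, and let $n$ divide $q$. Let $S(g,n,v)$ be the unit sphere in $\mathbb C^2$ with the action
$$g(z_1,z_2)=(\xi_qz_1,\xi_q^nz_2),$$
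and with the circle $L=\{z_1=0\}$ given weight $v$. The computation below is close to that of the higher Gauss sums in [NSW].

**Lemma 7** *For $S(g,n,v)$ with the empty graph, the function $y$ is a constant unit.*

**Proof** Frame $L$ by zero, and let $C$ be the subgroup of order $n$. If $H\le C$, the action of $H$ extends over the 4–ball, fixing a flat disk. The quotient is again a ball with a flat disk. With zero framings the defect vanishes, and
$$y(H)=\phi_{|H|}\phi_{v|H|}^{-1}(\eta)=\phi_v^{-1}(\eta).$$
All other subgroups contain $C$, and the quotient by $C$ is $S(gC,1,vn)$. By (3.4), it remains to show that $y(H)=y(1)$ when $n=1$.

In this case $H$, of order $m$, acts freely along the Hopf fibers. We now frame $L$ and $L/H$ by nearby fibers. The proof of Lemma 5 gives a null-bordism of a multiple of the sphere on which $H$ acts freely. As the framing of $L$ is lifted from $L/H$, the Euler number terms cancel in the defect. So we may ignore $L$ in computing the defect.

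Let $W_m$ be the disk bundle over $S^2$ with Euler number $-m$. Then $W_1/H=W_m$, where the zero section gets weight $m$. Hence
$$3\operatorname{def}(S^3\to S^3/H)=3m\Big(-1+\frac{1-m^{-2}}3\,m\Big)+3=(m-1)(m-2).$$
The lens space $S^3/H=\partial W_m$ is $-m$ surgery on the unknot, with dual knot $L/H$. Put $c=c(v)$. By (3.1),
$$w_r(S^3/H)=\kappa^3\sum_jS_{cj}S_{0j}\,\mu_j^{-m}=\kappa^{3-m}\sum_jS_{cj}S_{0j}\,t_j^{-m}.$$
By (3.2), $\phi_m$ takes the last sum to $\sum_jS_{c,\pi j}S_{0,\pi j}\,t_{\pi j}^{-1}$. Since $(m-1)(m-2)+m(3-m)=2$, we get
$$y(H)=\kappa^2\sum_jS_{cj}S_{0j}\,t_j^{-1}.$$
This does not depend on $m$. ∎

**Proposition 2** *If $G$ is cyclic, then $y_{M,J}\in A_{\mathcal O}(G)$.*

**Proof** Consider an oriented component of $L/G$ whose lifts have weight $v$. Let its meridian and longitude have monodromies $a$ and $b$, and let $n$ be the order of $a$. Choose a generator $g$ with $a=g^{q/n}$.

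The link in $S(g,n,v)/G$ is a knot. Suitably oriented, its meridian has monodromy $a$. The monodromy $b'$ of its longitude generates $G/\langle a\rangle$, since its inverse image is connected. So $bb'^k\in\langle a\rangle$ for some $k\ge0$. After changing the first longitude, we have $bb'^k=1$. Thus our component can be capped off together with the knots in $k$ copies of $S(g,n,v)/G$.

Doing this for every component leaves a free action with empty link. The group $\Omega_3(BG)\cong\mathbb Z_q$ is generated by $S(g,1,1)$ with its circle erased. Hence $M\sqcup M''$ bounds, where $M''$ is a union of spheres as in Lemma 7. By Proposition 1, $y_{M,J}\,y_{M''}\in A_{\mathcal O}(G)$, and $y_{M''}$ is a constant unit. ∎

## 6 General groups

If $G\le\Gamma$, then $\Gamma$ acts on the induced manifold $\Gamma\times_GM$. This is a union of copies of $M$, and it has the same orbit space as $M$.

**Lemma 8** *There is a finite $p$–group $\Gamma\ge G$ such that $\Gamma\times_GM$ bounds $\Gamma$–equivariantly.*

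**Proof** Let $G_1=G\wr G$ be the group of permutations of $G\times G$ of the form $(x,z)\mapsto(f(z)x,gz)$, where $g\in G$ and $f:G\to G$ is any function. It is a $p$–group. Embed $G$ in it by $a(x,z)=(ax,z)$. Put
$$\psi(b)(x,z)=(x,bz),\qquad u_f(x,z)=(f(z)x,z).$$
Then $\psi(G)$ commutes with $G$. If $f(bz)=bf(z)$ for all $z$, then
$$u_f\,\psi(b)\,u_f^{-1}=b\,\psi(b).\tag{6.1}$$

Suppose $a,b\in G$ commute. We can choose such an $f$ with values in $\langle b\rangle$. Then $u_f$ and $\psi(b)$ commute with $a$, and (6.1) expresses $b$ as their commutator. So after induction to $G_1$, each component of $L/G$ can be capped off with a punctured torus. There remains a free action with empty link, and its class lies in $\Omega_3(BG_1)=H_3(G_1)$.

Iterate the construction to get $G_1<G_2<\cdots$, with union $G_\infty$. It suffices to show that $G_\infty$ is acyclic, for then the class dies in some $G_j=\Gamma$. We use the standard argument for mitotic and binate groups [BDH, B].

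Take homology with coefficients in $\mathbb F_p$. Let $n\ge1$, and suppose $H_i(G_\infty)=0$ for $0<i<n$. Given $j$, choose $l\geq j$ so that $H_i(G_j)\to H_i(G_l)$ is zero for $0<i<n$. Let $\iota,\psi:G_j\to G_{l+1}$ be the restrictions of the two commuting embeddings of $G_l$. The homomorphism $b\mapsto\iota(b)\psi(b)$ factors through $G_j\times G_j\to G_l\times G_l$. By the Künneth formula, it induces $\iota_*+\psi_*$ on $H_n$. By (6.1), with $f$ the identity, it is conjugate to $\psi$. Hence $\iota_*=0$, and $H_n(G_\infty)=0$.

So $G_\infty$ is acyclic over $\mathbb F_p$. Its reduced integral homology is $p$–power torsion, and therefore vanishes too. ∎

**Lemma 9** *Suppose $y=y_{M,J}$ has unit values in $\mathcal O$. Let $\Gamma\ge G$ be a finite $p$–group, and let $y^\Gamma$ be the function of $\Gamma\times_G(M,J)$. Then $y^\Gamma$ has unit values, and $I(y^\Gamma)=I(y)$.*

**Proof** Every quotient of $\Gamma\times_GM$ is a union of quotients of $M$, so the values are units. More precisely, let $g\in\Gamma$. The quotient by $\langle g\rangle$ has one piece for each cycle of $g$ on $\Gamma/G$. A cycle of length $m$ through $xG$ gives the piece $M/\langle h\rangle$, where $h=x^{-1}g^mx$. The order of $g$ is $m$ times that of $h$. As $\log$ kills roots of unity, this cycle contributes $\phi_m\log y(\langle h\rangle)$ to $\log y^\Gamma(\langle g\rangle)$.

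If $m>1$, the cycle splits into $p$ cycles of $g^p$. Each of these contributes $\phi_{m/p}\log y(\langle h\rangle)$ to $\log y^\Gamma(\langle g^p\rangle)$. So these contributions cancel in $\ell y^\Gamma(g)$. Only the fixed points remain, and
$$\ell y^\Gamma(g)=\sum_{xG\,:\,gxG=xG}\ell y(x^{-1}gx).$$
Now average over $g\in\Gamma$. ∎

**Proposition 3** *For every $p$–group $G$, we have $y_{M,J}\in A_{\mathcal O}(G)$.*

**Proof** We use induction on $|G|$. By Proposition 2 we may assume that $G$ is not cyclic. By the inductive hypothesis and (3.4), $y=y_{M,J}$ satisfies (2.1) whenever $H\neq1$. By Proposition 2 and (3.4), $y(H)\equiv y(K)\pmod p$ when $H$ has index $p$ in $K$. So all values of $y$ are congruent to $y(G)$ modulo $p$.

Suppose first that $y(G)$ is a unit, and choose $\Gamma$ as in Lemma 8. By Proposition 1, $y^\Gamma\in A_{\mathcal O}(\Gamma)$. By Lemmas 9, 2(a) and 3, $I(y)=I(y^\Gamma)\in\mathcal O$. Lemma 4 now gives $y\in A_{\mathcal O}(G)$.

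For the general case, consider $-M/G$. Surgery on some framed link disjoint from $L/G$ turns it into a union of 3–spheres in which $L/G$ is an unlink. The invariant of the result is a unit. By the surgery formula, it is an $R$–linear combination of the invariants of $-M/G$ with the various colorings of the surgery link. As $\mathcal O$ is local, one of these invariants is a unit. Let $J_0\subset-M$ be the inverse image of that colored link.

By the first case, $y_{-M,J_0}$ is a unit of $A_{\mathcal O}(G)$. Since $M\sqcup-M$ bounds, $y_{M,J}\,y_{-M,J_0}\in A_{\mathcal O}(G)$ by Proposition 1. Hence $y_{M,J}\in A_{\mathcal O}(G)$. ∎

**Proof of Theorem 1** Let $H\trianglelefteq K\le G$, with $K/H$ a $p$–group. Apply Proposition 3 to the action of $K/H$ on $M/H$. It shows that $\sum_{g\in K/H}y_{M/H,J/H}(\langle g\rangle)$ is divisible by $|K/H|$ in each completion of $R$ over $p$, and hence in $R$. By (3.4), $y_{M,J}$ satisfies (2.1). By Lemma 1 it lies in $A_R(G)$. The last assertion holds because $\sum_g|X^g|=|G|\,|X/G|$ for every finite $G$–set $X$. ∎

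## 7 The remaining proofs

### 7.1 Proof of the corollaries

For a $p$–group, Theorem 1 gives $y(1)\equiv y(G)\pmod p$. Also $\phi_{|G|}(a)\equiv a^{|G|}\pmod p$ for $a\in R$. This proves Corollary 1.

In a $\mathbb Z_{p^s}$–set, the points not fixed by $\mathbb Z_p$ lie in free orbits. So $y(1)\equiv y(\mathbb Z_p)\pmod{p^s}$. For a circle action this holds for all $s$, and $\bigcap_sp^sR=0$. This proves Corollary 2.

For Corollary 3, let $N$ bound $W_0$, and push a Seifert surface of $\gamma$ into a collar. Its Euler number relative to the zero framing is zero. The $n$–fold cyclic cover of $W_0$ branched along it has signature $n\operatorname{Sign}W_0+\sigma_n(\gamma)$. So the defect is $-\sigma_n(\gamma)$, and Corollary 1 applies. ∎

### 7.2 Proof of Theorem 2

Fix a prime of $R$ over $p$, with completion $\mathcal O$, and a large integer $k$. For each nonempty finite $G$–set $X$ we will construct a connected free $G$–manifold $M$ such that, for all $H\le G$,
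$$w_r(M/H)\equiv(\text{unit})\cdot|X^H|\pmod{p^k\mathcal O}.\tag{7.1}$$
The same then holds for $y_M(H)$.

This suffices. Let $X$ run over the transitive $G$–sets. Their functions form a basis of $A_{\mathcal O}(G)$, and the matrix $(|X^H|)$ is triangular. For large $k$, the matrix $(y_M(H))$ has a determinant of the same valuation. The $y_M$ lie in $A_{\mathcal O}(G)$ by Theorem 1, so they also form a basis. As this holds at every prime over $p$, the theorem follows.

We use the $SO(3)$ TQFT $(V,Z)$ at level $r$ [BHMV]. We ignore unit factors, so its anomaly plays no role. By [KM; 8.9], for connected $N$ the invariant $w_r(N)$ is a unit times the product of $Z(N)$ with $w_3(N)$ or its conjugate.

Let $\mathcal O_0$ be the closure of $\mathbb Z[\xi_r]$ in $\mathcal O$. The admissible even colorings of a spine of a handlebody form an orthogonal basis, with unit norms, for the module of its boundary. The mapping class group acts projectively on their $\mathcal O_0$–span, of rank $d$ say. We call $p$ *split* or *unitary* according as its order modulo $r$ is odd or even. In the unitary case $\mathcal O_0$ has a conjugation, and Dehn twists act by unitary matrices. We need two results.

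- In genus at least three, the projective image modulo $p$ is $PSL_d$ of the residue field in the split case, and $PSU_d$ in the unitary case [DGS; Theorem 1.3].
- For $p$ odd and $d\ge3$, a closed subgroup of $SL_d(\mathcal O_0)$, or of the unramified group $SU_d(\mathcal O_0)$, which surjects modulo $p$ is the whole group [V; Theorem 1.3].

Consider the commutator subgroup of the matrix group generated by Dehn twists. It surjects onto $SL_d$, respectively $SU_d$, modulo $p$, since these finite groups are perfect. So it is dense in $SL_d(\mathcal O_0)$, respectively $SU_d(\mathcal O_0)$.

Let $g_1,\dots,g_m$ generate $G$, with $m\geq1$. Choose a handlebody $B$ of genus at least two such that $V(\partial B)$ has rank at least $|X|$. Label distinct basis vectors $e_x$ for $x\in X$, and let $e_x^*\in V(-\partial B)$ be the dual basis vectors. Let $Y$ be the interior connected sum of $m$ copies of $B$ and $m$ copies of $-B$. Put
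$$\tau=\sum_{x\in X}\ \bigotimes_{i=1}^m\big(e_{g_ix}\otimes e_x^*\big)\in V(\partial Y).$$

Split $Y$ along a Heegaard surface $\Sigma$ into a compression body and the boundary connected sum of the $2m$ handlebodies. A spine of the latter consists of $2m$ spines joined by arcs. The handlebody gives the zero coloring $v_0\in V(\Sigma)$. Up to a unit, the compression body induces the coordinate projection $V(\Sigma)\to V(\partial Y)$ which kills the colorings that are nonzero on some arc. Choose $v$, with coordinates in $\mathcal O_0$, which projects to a unit multiple of $\tau$. Then $v$ is nonzero modulo $p$.

In the unitary case we can also give $v$ the same norm as $v_0$. Indeed the kernel of the projection is a unimodular orthogonal summand of rank at least two, and such a Hermitian lattice represents every element fixed by conjugation.

Now $SL_d(\mathcal O_0)$ is transitive on vectors which are nonzero modulo $p$, and $SU_d(\mathcal O_0)$ is transitive on vectors of a given unit norm. By density, some mapping class $f$ takes $v_0$ to a unit multiple of $v$ modulo $p^k$. The $r$th power of a Dehn twist acts as a scalar, so we may take $f$ to be a product of fourth powers of Dehn twists. Regluing $Y$ by $f$ gives $Y_f$, with
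$$Z(Y_f)\equiv(\text{unit})\cdot\tau\pmod{p^k}.$$

Take copies of $Y_f$ indexed by $g\in G$. Glue the $i$th boundary $\partial B$ of copy $g$ to the $i$th boundary $-\partial B$ of copy $g_ig$, by the identity. The result $M$ is connected, and $G$ acts freely on it by right translation. The quotient $M/H$ is built in the same way from copies indexed by $G/H$. Contracting the corresponding copies of $\tau$ counts the $G$–maps $G/H\to X$. So $Z(M/H)\equiv(\text{unit})\cdot|X^H|\pmod{p^k}$.

Finally, in the theory with $r=3$, fourth powers of Dehn twists act as roots of unity. So up to a root of unity, $w_3(M/H)$ is unchanged if we replace $f$ by the identity. Then $M/H$ becomes a connected sum of copies of $S^1\times S^2$. Hence $w_3(M/H)$ is a root of unity times a power of $\sqrt2$, which is a unit. This proves (7.1). ∎

### 7.3 Proof of Theorem 3

Let $d_j$ and $\mu_j$ be the dimensions and twists of the simple objects, with $0$ denoting the unit object. Modularity over $\mathcal O$ makes $\sum d_j^2$ a unit. After an unramified extension, $\mathcal O$ contains $\eta$ with $\eta^2\sum d_j^2=1$.

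The $\mu_j$ and $\eta\sum d_j^2\mu_j$ are roots of unity by Vafa's theorem. They lie in $\mathcal O$, so their orders are prime to $p$. After a further unramified extension, choose $\kappa$ of order prime to $p$ with $\kappa^3=\eta\sum d_j^2\mu_j$. Replace $w_r$ by the invariant of [T] whose value on $S^3$ is $\eta$, and let $J$ be a $\mathcal C$–colored ribbon graph. Let $S_{ij}$ be the invariant of the colored Hopf link, and put $t_j=\mu_j/\kappa$.

Dong, Lin and Ng [DLN; Theorem II] prove that the $S_{ij}$ lie in the cyclotomic field generated by the $t_j$. They also prove that for each automorphism $\sigma$ of this field there are a permutation $\pi$ and signs $\epsilon_j$ with $\sigma(S_{ij})=\epsilon_jS_{i,\pi j}$ and $\sigma^2(t_j)=t_{\pi j}$. For $n$ a power of $p$, take $\sigma$ to be the restriction of the Frobenius power $\phi_n$. This gives (3.2).

Define $c(n)=\pi^{-1}(0)$ and $\epsilon(n)=\epsilon_{c(n)}$, so that (3.3) holds. By (3.3), the row $S_{c(n),j}$ is unchanged when $j$ is replaced by its dual. Hence $c(n)$ is self-dual, and the orientation of $L$ does not matter.

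Formula (3.1) and Lemma 6 hold for $\mathcal C$ [T]. In index 2 we orient the dual knot in the orbit space and lift this orientation. In index 3 we replace fusion by the insertion of dual bases of $\operatorname{Hom}(\mathbf 1,U)$ and $\operatorname{Hom}(U,\mathbf 1)$, where $U$ is the product of the colors crossing the sphere. Sections 3 to 6 use no other properties of the invariant. So Proposition 3 holds for $\mathcal C$, and the corollaries follow as in 7.1. ∎
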